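# The meridional rank conjecture for twist-positive links and spiral links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappell and Shaneson asked whether the bridge number of a link equals the least number of meridians that generate its group. We prove this for closures of positive braids containing a full twist, hence for all Lorenz links and all links of plane curve singularities. We also prove it for all spiral links, including the Turk's head links, and deduce a conjecture of Blackwell, Das, Mayer, Moyar, Quraishi and Stees. The lower bounds come from nonsymmetric versions of Nagasato's ghost characters.

## 1. Introduction

The *meridional rank* $\operatorname{mr}(L)$ of a link $L\subset S^3$ is the least number of meridians that generate $G(L)=\pi_1(S^3\setminus L)$. Write $b(L)$ for the bridge number. If $L$ is the closure of an $n$-braid, then
$$\operatorname{mr}(L)\le b(L)\le n.$$
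The meridional rank conjecture asserts that $\operatorname{mr}(L)=b(L)$; see [Ki, Problem 1.11] and [K3, Problem 1.18].

### Previous results

The known cases include:

- Montesinos links [BZie], torus links [RZ] and links of meridional rank two [BZim];
- many iterated torus knots [CH], and more generally knots with graph manifold exterior [BDJW];
- twisted links and certain arborescent links [BBK], and families of fishnet links [BKP];
- iterated Whitehead doubles of two-bridge knots [GGLW].

Let $\Delta\in B_n$ be the half twist. A braid is *twist positive* if it equals $\Delta^2\gamma$ with $\gamma$ positive. Its closure has braid index $n$ [FW]. Krishna and Morton [KM] proved that the bridge number is $n$ when the closure is an L-space knot, and Himeno [H] proved this for all twist-positive knots. Both proofs use knot Floer homology and do not bound the meridional rank from below.

For $p,q\ge2$ and $\varepsilon\in\{\pm1\}^{p-1}$, the *spiral link* $S(p,q,\varepsilon)$ is the closure of
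$$(\sigma_1^{\varepsilon_1}\cdots\sigma_{p-1}^{\varepsilon_{p-1}})^q.$$
Constant signs give the torus links. Alternating signs give the Turk's head, or weaving, links. The conjecture for spiral knots is recorded as open in [B+, §5].

### New results

**Theorem A.** *Let $L$ be the closure of a positive braid $\beta\in B_n$. Assume one of the following.*

1. *$\beta$ is twist positive.*
2. *Some positive power of $\beta$ equals $\Delta\gamma$ with $\gamma$ positive, and the Morton–Franks–Williams lower bound for the braid index of $L$ equals $n$.*

*Then $\operatorname{mr}(L)=b(L)=n$. Moreover, some finite quotient of $G(L)$ cannot be generated by the images of fewer than $n$ meridians.*

Non-split Lorenz links are twist positive [BW, §5]. The link of a reduced plane curve germ of multiplicity $m$ is twist positive on $m$ strands [FPST, Lemma 13.5 and its proof]. So the conjecture holds for both classes, and the meridional rank of the link of a plane curve singularity equals its multiplicity.

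**Theorem B.** *Every spiral link $L=S(p,q,\varepsilon)$ satisfies $\operatorname{mr}(L)=b(L)=\min(p,q)$.*

**Corollary C** (Conjecture 5.5 of [B+]). *If two spiral knots $S(p,q,\varepsilon)$ and $S(p',q',\varepsilon')$ are equal, then either $(p,q)=(p',q')$, or the knot is a torus knot and $(p,q)=(q',p')$.*

We do not resolve the conjecture for arbitrary links.

### The idea

Nagasato [N] studies symmetric matrices $(x_{ab})$, indexed by the arcs of a diagram, that satisfy
$$x_{aa}=2,\qquad x_{ak}=x_{ij}x_{ai}-x_{aj}$$
at each Wirtinger triple $(i,j,k)$. Those of rank at most three come from trace-free $\mathrm{SL}_2(\mathbb C)$-characters. The others are his *ghost characters*, which obstruct Ng's conjecture.

Read $(x_{ab})$ as the Gram matrix of vectors $v_a$. The relation then says that $-v_k$ is the reflection of $v_j$ in $v_i^\perp$. Thus a ghost character of rank $n$ gives an $n$-dimensional reflection representation and forces $\operatorname{mr}\ge n$. Bounds of this kind appear in [C, CH, BBK].

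The difficulty is to produce solutions of maximal rank. We do so by dropping the symmetry of the Gram matrix and, for Theorem A, allowing its entries to be square blocks.

Section 2 adapts Wall's parametrization of isometries [W] and the mutation of semiorthogonal decompositions [BK]. The map $D$ in Section 3 is modelled on the Donaldson–Thomas automorphism of a braid variety [C+]. Obtaining finite quotients from periodic points is in the spirit of [BS]. No results from these four papers are needed.

### Conventions

Braid words are read from left to right. They act on tuples of group elements, in positions $i,i+1$, by
$$\sigma_i:(x,y)\mapsto(xyx^{-1},x),\qquad \sigma_i^{-1}:(x,y)\mapsto(y,y^{-1}xy).$$
By Artin's presentation, a tuple fixed by $\beta$ defines a representation of the group of its closure. Every meridian maps to a conjugate of an entry or of its inverse.

**Lemma 1.1.** *Let $\rho:G(L)\to\mathrm{GL}(E)$ satisfy $\operatorname{rank}(\rho(x)-1)\le m$ for all meridians $x$. If the images of the operators $\rho(g)-1$, for $g\in G(L)$, span $E$, then $\operatorname{mr}(L)\ge(\dim E)/m$.*

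*Proof.* Suppose meridians $x_1,\dots,x_s$ generate $G(L)$, and put $S=\sum_i\operatorname{im}(\rho(x_i)-1)$. Then $S$ is invariant and $G(L)$ acts trivially on $E/S$. Hence $S=E$ and $\dim E\le sm$. ∎

## 2. Block reflections

Let $\chi$ be a bilinear form, not necessarily symmetric, on a finite-dimensional space $E$. Fix a scalar $t\ne0$. If $\chi$ is nondegenerate on a subspace $W$, define $r_Wv$ to be the unique element of $v+W$ such that
$$\chi(r_Wv,u)=t\,\chi(u,v)\quad\text{for all }u\in W.$$
The map $r_W$ is linear, and $\operatorname{im}(r_W-1)\subset W$. It is invertible: if $r_Wv=0$, then $v\in W$ and $\chi(W,v)=0$, so $v=0$. Over $\mathbb C$, with $t=-1$ and $\dim W=1$, it is the usual reflection for the symmetrization of $\chi$.

**Lemma 2.1.** *If $\chi$ is nondegenerate on $W_1$ and on $W_2$, and $\chi(W_1,W_2)=0$, then $r_{W_1\oplus W_2}=r_{W_1}r_{W_2}$.*

*Proof.* Put $v'=r_{W_2}v$ and $v''=r_{W_1}v'$, so that $v''\in v+W_1+W_2$. For $u\in W_2$ we have $\chi(v'',u)=\chi(v',u)=t\chi(u,v)$. For $u\in W_1$ we have $\chi(v'',u)=t\chi(u,v')=t\chi(u,v)$. ∎

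A decomposition $E=W_1\oplus\dots\oplus W_n$ is *semiorthogonal* if $\chi$ is nondegenerate on each $W_a$ and $\chi(W_a,W_b)=0$ for $a<b$. A decomposition $W'$ is an *$i$-move* of $W$ if
$$W'_{i+1}=W_i,\qquad W'_i+W'_{i+1}=W_i+W_{i+1},\qquad W'_a=W_a\quad(a\ne i,i+1).$$

**Proposition 2.2.** *Let $L$ be the closure of $\sigma_{i_1}\cdots\sigma_{i_\ell}\in B_n$. Suppose a bilinear space over a finite field has semiorthogonal decompositions $W^0,\dots,W^\ell=W^0$, each with $n$ summands of dimension $m\ge1$, such that $W^c$ is an $i_c$-move of $W^{c-1}$. Then $\operatorname{mr}(L)\ge n$, and this is detected in a finite quotient.*

*Proof.* The Gram matrix $\Gamma$ of $\chi$ is invertible. After a finite field extension, choose $t\ne0$ with $\det(\Gamma-t\Gamma^{T})\neq0$.

For an $i$-move, Lemma 2.1 gives $r_{W'_i}r_{W_i}=r_{W_i}r_{W_{i+1}}$. So the tuple $(r_{W_1},\dots,r_{W_n})$ transforms by $\sigma_i$. The tuple of $W^0$ therefore defines a representation of $G(L)$, with finite image.

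The product of its entries is $r_E$. A vector $v$ fixed by $r_E$ satisfies $\chi(v,u)=t\chi(u,v)$ for all $u$, so $v=0$. Thus $r_E-1$ is onto, and Lemma 1.1 applies with $\dim E=nm$. ∎

## 3. Proof of Theorem A

A *flag* $F$ is a chain $0=F_0\subset\dots\subset F_n=\mathbb F_2^n$ with $\dim F_j=j$. A *gallery* of type $\sigma_{i_1}\cdots\sigma_{i_\ell}$ is a sequence of flags $F^0,\dots,F^\ell$ in which $F^{c-1}$ and $F^c$ differ exactly in dimension $i_c$. It is *closed* if $F^\ell=F^0$.

A *frame* for $F$ is a tuple of lines $(L_1,\dots,L_n)$ with $F_j=L_1+\dots+L_j$ for all $j$. If $F'$ differs from $F$ exactly in dimension $i$, then a frame for $F$ has a unique $i$-move that is a frame for $F'$. It is given by
$$L'_i=(L_i+L_{i+1})\cap F'_i,\qquad L'_{i+1}=L_i.$$
In this way frames can be *transported* along galleries. We use the word
$$\Delta=(\sigma_1\cdots\sigma_{n-1})(\sigma_1\cdots\sigma_{n-2})\cdots(\sigma_1).$$

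**Lemma 3.1.**

(a) *Transport along a gallery of type $\Delta$ is a constant map.*

(b) *Let $w,w'$ be positive words for the same braid. For every gallery of type $w$ there is one of type $w'$ with the same endpoints and the same transport map.*

*Proof.* Let the gallery run from $F$ to $F'$, and let it transport $(L_j)$ to $(N_j)$.

(a) The first $n-1$ moves produce $(L'_2,\dots,L'_n,L_1)$, where $L'_j+L_1=L_j+L_1$. By induction on $n$,
$$N_j+\dots+N_n=L_1+\dots+L_{n-j+1}=F_{n-j+1}.$$
Hence $N_j=F'_j\cap F_{n-j+1}$, which does not depend on the initial frame.

(b) By Garside [G], $w$ and $w'$ are related by positive braid relations. The commutation relations are immediate, since the two moves involve disjoint pairs of lines.

For both $\sigma_i\sigma_{i+1}\sigma_i$ and $\sigma_{i+1}\sigma_i\sigma_{i+1}$, following the three moves gives
$$N_{i+2}=L_i,\quad N_{i+1}+N_{i+2}=L_i+L_{i+1},\quad N_i+N_{i+1}+N_{i+2}=L_i+L_{i+1}+L_{i+2}.$$
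The other lines are unchanged. These equations and $F'$ determine $(N_j)$. They also show that reversing $N_i,N_{i+1},N_{i+2}$ gives a frame for $F$. Permuting these three lines by adjacent transpositions gives galleries of both types from $F$ to $F'$. ∎

**Proposition 3.2.** *Let $w$ be a positive word admitting a closed gallery. If $w^j=\Delta\gamma$ in $B_n$ for some $j\ge1$ and positive $\gamma$, then $w$ satisfies the hypothesis of Proposition 2.2.*

*Proof.* Let $\mathcal G$ be the finite nonempty set of closed galleries of type $w$. Given one of them, let $T$ be transport once around it. By Lemma 3.1, $T^j$ is constant, and its value is the unique fixed point of $T$. So the gallery has a unique closed sequence of frames $L^0,\dots,L^\ell=L^0$ related by moves.

Using the standard dot product, define new flags
$$\widetilde F^c_a=(L^c_{a+1}+\dots+L^c_n)^\perp.$$
An $i$-move changes the sum in parentheses exactly when $a=i$. Thus $\widetilde F^0,\dots,\widetilde F^\ell$ is another closed gallery of type $w$. This defines a map $D:\mathcal G\to\mathcal G$.

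Since $\mathcal G$ is finite, $D$ has a periodic orbit, indexed by $\mathbb Z/m$. Let $L^{s,c}$ be the frames of its $s$-th member. By the definition of $D$,
$$L^{s+1,c}_1+\dots+L^{s+1,c}_a=(L^{s,c}_{a+1}+\dots+L^{s,c}_n)^\perp.$$
Consequently $L_a^{s+1,c}$ is orthogonal to $L_b^{s,c}$ when $a<b$, and is not orthogonal to $L_a^{s,c}$. Put
$$E=\bigoplus_{s\in\mathbb Z/m}\mathbb F_2^n,\qquad \chi(u,v)=\sum_s u_{s+1}\cdot v_s,\qquad W^c_a=\bigoplus_sL_a^{s,c}.$$
Then $\chi(W_a^c,W_b^c)=0$ for $a<b$, and the Gram matrix on $W_a^c$ is a cyclic permutation matrix. So each $W^c$ is semiorthogonal. It is an $i_c$-move of $W^{c-1}$ because this holds for each $s$. ∎

To prove Theorem A, it remains to find closed galleries. Note that exactly three subspaces lie strictly between $F_{i-1}$ and $F_{i+1}$.

*Case 1.* Replace $\Delta^2\gamma$ by its conjugate $\Delta\gamma\Delta$. Call $F'$ *opposite* to $F$ if $F'_j\cap F_{n-j}=0$ for all $j$. Opposite flags have frames that are reverses of each other, so they are joined by a gallery of type $\Delta$.

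Suppose $F'$ is opposite to $F$. Of the three choices for its $i$-th subspace, only $F'_{i-1}+(F'_{i+1}\cap F_{n-i})$ gives a flag that is not opposite to $F$. So we can always change $F'_i$ and stay opposite to $F$.

Now go from $F$ to an opposite flag along $\Delta$, follow $\gamma$ while staying opposite to $F$, and return along $\Delta$.

*Case 2.* González-Meneses and Manchón [GM, Corollary 5] prove that the Morton–Franks–Williams bound equals $n$ exactly when the word can be obtained from the empty word by three operations: inserting $\sigma_i^2$, doubling a letter, and applying positive braid relations.

Each operation preserves the existence of a closed gallery. For an insertion, change $F_i$ and change it back. For a doubling, pass through the third subspace. For a braid relation, use Lemma 3.1(b).

Propositions 3.2 and 2.2 now prove Theorem A. ∎

## 4. Proof of Theorem B

Draw $L=S(p,q,\varepsilon)$ on a vertical cylinder, with strand position as height. In each period one strand climbs from position $1$ to position $p$ while the others descend. The diagram can thus be drawn with exactly $q$ maxima. Hence $b(L)\le r:=\min(p,q)$.

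We will construct an $r$-dimensional representation in which meridians act with eigenvalues $t^{\pm1},1,\dots,1$. We solve its equations at the degenerate value $t=0$ and then deform, using the following standard fact.

**Persistence.** *Consider a holomorphic system with as many equations as unknowns, depending holomorphically on a parameter. If it has an isolated solution at parameter $0$, then it has nearby solutions for all small values of the parameter.*

### 4.1. The equations

Let $V=\mathbb C^r$ and $e=(1,\dots,1)^T$. Let $R=\operatorname{diag}(\lambda_1,\dots,\lambda_r)$, where the $\lambda_j$ are distinct $q$-th roots of unity. A *pair* $(u,f)$ consists of a column vector and a row vector with $f(u)=1$. Put
$$x(u,f)=1-(1-t)uf.$$
This matrix has determinant $t$. For $t\ne0$ its inverse is $1+(t^{-1}-1)uf$.

**Lemma 4.1.** *Let $t\ne0,1$, $X_0=x(e,f_0)$ and $Y_0=x(e,g_0)$. For $1\le i<p$, put $\widetilde X=RX_{i-1}R^{-1}$ and*
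$$(X_i,Y_i)=\begin{cases}(Y_{i-1}\widetilde XY_{i-1}^{-1},\;Y_{i-1})&\text{if }\varepsilon_i=1,\\(\widetilde X,\;\widetilde XY_{i-1}\widetilde X^{-1})&\text{if }\varepsilon_i=-1.\end{cases}\tag{1}$$
*If $RX_{p-1}R^{-1}=Y_{p-1}$, then $\operatorname{mr}(L)\ge r$.*

*Proof.* Put $C_i=X_i^{-1}Y_iR$. Both cases of (1) give $C_i=X_{i-1}C_{i-1}X_{i-1}^{-1}$. The hypothesis makes $C_{p-1}$ conjugate to $R$, so $C_0$ is conjugate to $R$ too.

We have $C_0=R+e\eta$, where $\eta=t^{-1}(1-t)(f_0-g_0)R$, and
$$\det(\lambda-C_0)=\det(\lambda-R)\Bigl(1-\sum_j\frac{\eta_j}{\lambda-\lambda_j}\Bigr).$$
Hence $\eta=0$, that is, $X_0=Y_0$.

By (1), one period of the braid now sends $(X_0^{-1},\dots,X_{p-1}^{-1})$ to its conjugate by $R$. (After crossing $i$, the climbing strand carries $Y_i^{-1}$.) Since $R^q=1$, we obtain a representation of $G(L)$. Its image contains every $R^jX_0R^{-j}$, and the vectors $R^je$ span $V$. Apply Lemma 1.1 with $m=1$. ∎

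Write $X_i=x(P_i,f_i)$ and $Y_i=x(U_i,g_i)$, with $P_0=U_0=e$. Crossing $i$ has two input pairs,
$$(RP_{i-1},f_{i-1}R^{-1})\quad\text{and}\quad(U_{i-1},g_{i-1}).$$
The *over pair* $(o,h)$ is the second input if $\varepsilon_i=1$, and the first if $\varepsilon_i=-1$. The crossing keeps the over pair and replaces the other input $(u,f)$ by a pair $(u',f')$. The two outputs, in the same order, are $(P_i,f_i)$ and $(U_i,g_i)$.

We use two ways to encode a crossing by polynomial equations.

**Type I** has one new unknown $y_i$ and one equation, $ty_i+(1-t)f(o)=0$. We set
$$z_i=(1-t)h(u),\qquad u'=u-z_io,\qquad f'=f-y_ih.$$

**Type II** has $r$ new unknowns, the coordinates of $u'$, and $r$ equations,
$$u=tu'+(1-t)h(u')o.$$
We set $f'=tf+(1-t)f(o)h$.

In both types the equations imply $f'(u')=1$, even at $t=0$. For $t\neq0$ they imply $x(u',f')=x(o,h)\,x(u,f)\,x(o,h)^{-1}$, as (1) requires.

The *closing equations*, with a new unknown $d$, are
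$$RP_{p-1}=dU_{p-1},\qquad d\,f_{p-1}R^{-1}=g_{p-1}.\tag{2}$$
Given the first, the second holds automatically on $U_{p-1}$. Near any solution we may therefore omit one coordinate of the second, so (2) counts as $2r-1$ equations.

### 4.2. A finite map

Define polynomials $\mathcal P_i(\lambda;z)$ and $\mathcal U_i(\lambda;z)$ by $\mathcal P_0=\mathcal U_0=1$ and
$$(\mathcal P_i,\mathcal U_i)=\begin{cases}(\lambda\mathcal P_{i-1}-z_i\mathcal U_{i-1},\;\mathcal U_{i-1})&\text{if }\varepsilon_i=1,\\(\lambda\mathcal P_{i-1},\;\mathcal U_{i-1}-z_i\lambda\mathcal P_{i-1})&\text{if }\varepsilon_i=-1.\end{cases}$$
As polynomials in $\lambda$, $\mathcal P_i$ is monic of degree $i$, while $\mathcal U_i$ has degree at most $i$ and constant term $1$.

If the first $i$ crossings have type I, then
$$P_i=\mathcal P_i(R;z)e,\qquad U_i=\mathcal U_i(R;z)e.\tag{3}$$
If also $f_0=g_0=\varphi$, then
$$f_i=\varphi\,\mathcal P_i(R^{-1};y),\qquad g_i=\varphi\,\mathcal U_i(R^{-1};y).\tag{4}$$

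**Lemma 4.2.** *Let $Q\in\mathbb C[\lambda]$ be monic of degree $n$, with $1\le n\le p$ and $Q(0)\ne0$. The solutions $(z_1,\dots,z_{n-1},d)$ of*
$$\lambda\mathcal P_{n-1}-d\,\mathcal U_{n-1}=Q$$
*form a finite nonempty set.*

*Proof.* Necessarily $d=-Q(0)\neq0$. Let $c_1(z),\dots,c_{n-1}(z)$ be the coefficients of $\lambda,\dots,\lambda^{n-1}$ on the left. It suffices to show that each $z_i$ is integral over $\mathbb C[c]$, because a finite morphism $\mathbb C^{n-1}\to\mathbb C^{n-1}$ is onto and has finite fibres. So let $v$ be a valuation of $\mathbb C(z)$ that is nonnegative on $\mathbb C[c]$. We must show that $v(z_i)\ge0$.

For $S\subset\{1,\dots,n\}$, put $k_i(S)=\varepsilon_i(1_S(i+1)-1_S(i))$. Call $S$ *admissible* if all $k_i(S)\ge0$. Expand the recursion, letting $S$ record the steps that contribute a factor $\lambda$. This gives
$$\lambda\mathcal P_{n-1}-d\,\mathcal U_{n-1}=\sum_{S\text{ admissible}}m(S)\lambda^{|S|},\qquad m(S)=(-d)^{1-1_S(n)}\prod_i(-z_i)^{k_i(S)}.$$
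Admissible sets are closed under union and intersection, and
$$m(S)m(T)=m(S\cup T)\,m(S\cap T).$$
So the admissible sets minimizing $v(m(S))$ are closed under union. The largest of them, $S_0$, is the only minimizer of its cardinality. The coefficient of $\lambda^{|S_0|}$ therefore has valuation exactly $v(m(S_0))$. It follows that $v(m(S))\ge0$ for every admissible $S$.

Finally, take $S=\{i+1,\dots,n\}$ if $\varepsilon_i=1$, and $S=\{1,\dots,i\}$ otherwise. Then $m(S)$ is a nonzero constant times $z_i$. ∎

### 4.3. Solutions at $t=0$

Use Lemma 4.2 to fix a solution $(z,d)$ for $Q=\prod_{j=1}^r(\lambda-\lambda_j)$. For the vectors (3), this equation says exactly that $RP_{r-1}=dU_{r-1}$.

The vectors $P_0,\dots,P_{r-1}$ form a basis of $V$. Put
$$O_i=\operatorname{span}(P_{i+1},\dots,P_{r-1}).$$
Let $\varphi$ be the covector with $\varphi(e)=1$ and $\varphi(O_0)=0$.

**Lemma 4.3.** *Let $t=0$, and use the vectors just fixed.*

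(a) *For every $y$, the covectors (4) solve the type I equations at crossings $1,\dots,r-1$, and $f_i,g_i$ vanish on $O_i$. All coordinates of $\varphi$ are nonzero.*

(b) *Suppose some covectors solve the type I equations at crossings $1,\dots,j$, where $0\le j\le r-1$. If $f_j,g_j$ vanish on $O_j$, then $f_0=g_0=\varphi$.*

*Proof.* We have $\operatorname{span}(RP_{i-1},U_i)=\operatorname{span}(P_i,U_{i-1})$. Descending induction from $RP_{r-1}=dU_{r-1}$ gives
$$RO_{i-1}=O_i+\mathbb CU_i\qquad(1\le i\le r-1).\tag{5}$$
At $t=0$, the type I conditions on the covectors are $f(o)=0$ and $h(u)=z_i$. The latter means $h(u')=0$. For either sign, these two conditions read
$$g_{i-1}(P_i)=0,\qquad f_{i-1}R^{-1}(U_i)=0.\tag{6}$$
Also, $f_i,g_i$ have the same span as $f_{i-1}R^{-1},g_{i-1}$. By (5), the following statements are therefore equivalent:

- $f_{i-1}$ and $g_{i-1}$ vanish on $O_{i-1}$;
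- (6) holds, and $f_i$ and $g_i$ vanish on $O_i$.

Ascending induction gives the first assertion of (a), and descending induction gives (b).

In (a), the relations $f_i(P_i)=1$ and $f_i(O_i)=0$ show that $f_0,\dots,f_{r-1}$ are independent. By (4), $\varphi$ has no zero coordinate. ∎

### 4.4. The case $q\ge p$

Here $r=p$. Give every crossing type I and impose (2). The unknowns are $y$, $d$, and the covectors $f_0,g_0$, normalized by $f_0(e)=g_0(e)=1$. There are $3r-2$ unknowns and $3r-2$ equations, with parameter $t$.

At $t=0$, Lemma 4.2 leaves a finite nonempty set of choices for $(z,d)$. For each choice, Lemma 4.3(b) with $j=r-1$ forces $f_0=g_0=\varphi$.

By Lemma 4.3(a), the only remaining condition is that $f_{r-1}R^{-1}=d'g_{r-1}$ for some $d'$. (Evaluating on $U_{r-1}$ then gives $d'=d^{-1}$.) This condition says
$$\lambda\mathcal P_{r-1}(\lambda;y)-d'\mathcal U_{r-1}(\lambda;y)=\prod_j(\lambda-\lambda_j^{-1}).$$
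By Lemma 4.2 its solution set is finite and nonempty. Persistence gives solutions for small $t\ne0$, and Lemma 4.1 gives $\operatorname{mr}(L)\ge p$.

### 4.5. The case $q<p$

Here $r=q$. Passing to the mirror image if necessary, assume $\varepsilon_q=1$. Let $[a,b]$ be the maximal interval of indices containing $q$ on which $\varepsilon_i=1$. Put
$$k=q-a+1,\qquad M=b-a+2,$$
so that $1\le k<M$. We use type I before this run of crossings and type II after it. The run itself is treated all at once.

**Step 1: the unknowns.** Now $t$ is an unknown, along with $f_0$ and $g_0$. Give crossings $1,\dots,a-1$ type I, and abbreviate
$$(P,f)=(P_{a-1},f_{a-1}),\quad (U,g)=(U_{a-1},g_{a-1}),\quad Y=x(U,g),\quad A=YR.$$
We introduce a pair $(\widetilde P,\widetilde f)$, intended to represent $RX_bR^{-1}$, and a vector $W$.

- If $b=p-1$, put $(\widetilde P,\widetilde f)=(U,g)$ and $W=U$.
- If $b<p-1$, let $\widetilde P,\widetilde f$ be unknowns subject to $\widetilde f(\widetilde P)=g(\widetilde P)=1$. Use $(\widetilde P,\widetilde f)$ and $(U,g)$ as the inputs of crossing $b+1$. Give all remaining crossings type II, and impose (2). Since $\varepsilon_{b+1}=-1$, the first of these crossings reads $U=tu'+c\widetilde P$, where $c=(1-t)\widetilde f(u')$. Put $W=(U-Yu')/c$.

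In either case the unknowns so far outnumber the equations by $2q-1$.

Put $F=t\widetilde f+(1-t)\widetilde f(U)g$. Then $Y\widetilde P=tW$ and $FY=t\widetilde f$. So for $t\ne0$,
$$F(W)=1,\qquad Yx(\widetilde P,\widetilde f)Y^{-1}=x(W,F).$$
By (1), the run gives $Y_b=Y$ and $X_b=A^{M-1}x(P,f)A^{1-M}$. The one relation still needed for Lemma 4.1 is $RX_bR^{-1}=x(\widetilde P,\widetilde f)$. It holds if, for some $s\ne0$,
$$A^MP=s^MW,\qquad FA^M=s^Mf.\tag{7}$$

**Step 2: the type II equations at $t=0$.** Suppose $b<p-1$. At $t=0$ a type II crossing reads
$$u=h(u')o,\qquad f'=f(o)h.$$
So its two input vectors are proportional, and so are its two output covectors. In particular $\widetilde P=U$, $c=1$ and $F=g$. By (2), the last covectors are eigencovectors of $R$. Going backwards, so is every over covector, including $\widetilde f$.

Conversely, suppose the coordinate functional $e_j^*$ is nonzero on $U$. Then, given $(U,g)$, there is exactly one solution with $\widetilde f$ proportional to $e_j^*$. Indeed, at crossing $i$ the direction of $u'$ is fixed by $RP_i\parallel U_i$. Its scale is fixed by $u=h(u')o$, which is solvable because $h(R^{\pm1}o)\ne0$. All output covectors are then multiples of $e_j^*$, and (2) holds.

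**Step 3: a base point.** Take $t=0$, the vectors of §4.3, and $f_0=g_0=\varphi$. Choose $J\subset\{1,\dots,q\}$ with $|J|=a-1$. We choose $y_1,\dots,y_{a-1}$ so that $g$ vanishes on the coordinate subspace $\mathbb C^J$.

The set of such $y$ is finite and nonempty. This is trivial if $a=1$. Otherwise $\varepsilon_{a-1}=-1$, and by (4) the condition is that $\mathcal U_{a-2}-y_{a-1}\lambda\mathcal P_{a-2}$ vanish at $\lambda_j^{-1}$ for all $j\in J$. This polynomial has constant term $1$, so it must have degree $a-1$, and $y_{a-1}\ne0$. Lemma 4.2 applies with $n=a-1$ and $d=y_{a-1}^{-1}$.

Since $g(U)=1$, some $j_0\notin J$ has $e_{j_0}^*(U)\ne0$. If $b<p-1$, complete the base point by Step 2, using $j_0$.

At this point $gA=0$, $F=g$ and $g(W)=1$. Lemma 4.3(a) gives
$$A^jP=P_{a-1+j}\quad(0\le j<k),\qquad A^kP=0.$$
On $\mathbb C^J$ we have $A=R$. Thus $V=V_0\oplus V_1$, where $A$ is nilpotent with cyclic vector $P$ on the $k$-dimensional space $V_0$, and invertible on $V_1=\mathbb C^J$.

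**Step 4: the remaining equations.** Near the base point, this spectral splitting for $A$ continues holomorphically. Let $\pi_0,\pi_1$ be its projections.

The vector $\pi_0P$ remains cyclic in $V_0$. So there is a unique polynomial $\psi$ of degree less than $k$, depending holomorphically on the unknowns, with
$$\pi_0W=\psi(A)\pi_0P.$$
At the base point $1=g(W)=\psi(0)g(P)$, so $\psi(0)\ne0$.

Introduce a small parameter $s$. By the implicit function theorem, the equation $\xi^M=\psi(s\xi)$ has $M$ distinct nonzero holomorphic solutions. Choose $k$ of them, $\xi_1,\dots,\xi_k$, and define the nonvanishing function
$$\theta=\xi_1\cdots\xi_k\,\det(A|_{V_1})/\det R.$$
Impose the following equations:

- **(E1)** The characteristic polynomial of $A|_{V_0}$ is $\prod_j(\lambda-s\xi_j)$.
- **(E2)** $A^M\pi_1P=s^M\pi_1W$.
- **(E3)** $(F\psi(A)-f)A^j\pi_0P=0$ for $1\le j<k$.
- **(E4)** $\widetilde fRA^{M-1}=s^{M-k}\theta^{-1}f$ on $V_1$.

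In a holomorphic basis of $V_1$, these are $k+(q-k)+(k-1)+(q-k)=2q-1$ scalar equations. The whole system now has as many equations as unknowns.

The base point solves it at $s=0$. For (E3), use $gA=0$ and $f(O_{a-1})=0$. For (E4), use that $\widetilde f$ vanishes on $\mathbb C^J$.

**Step 5: the base point is isolated at $s=0$.** Consider a nearby solution with $s=0$. By (E1), $A$ is nilpotent on $V_0$. Since $\det A=t\det R$, we get $t=0$. Hence $gA=0$ and $F=g$. By (E2), $P\in V_0$, so $A^kP=0$.

Put $P_{a-1+j}=A^jP$ for $1\le j<k$. These vectors continue (3) with $z_i=g(RP_{i-1})$, and $RP_{q-1}\in\ker Y=\mathbb CU$. By the finiteness in Lemma 4.2, $z$ has its base value. So do all these vectors.

The covector $g$ vanishes on $O_{a-1}$ because $gA=0$, and $f$ vanishes there by (E3). Lemma 4.3(b) gives $f_0=g_0=\varphi$.

By (E4), $\widetilde fR$ vanishes on $V_1$. We claim that $gR$ does too. This is immediate if $b=p-1$. Otherwise Step 2 shows that $\widetilde f$ is an eigencovector of $R$, hence a multiple of $e_{j_0}^*$. So $e_{j_0}^*$ vanishes on $V_1$, and for $v\in V_1$,
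$$0=e_{j_0}^*(Av)=-e_{j_0}^*(U)\,g(Rv).$$
This proves the claim.

It follows that $A=R$ on $V_1$. So $V_1$ is a coordinate subspace, necessarily $\mathbb C^J$, and $g$ vanishes on it. By the finiteness in Step 3, $y$ has its base value. By Step 2, so do the remaining unknowns.

**Step 6: conclusion.** Persistence gives a solution with small $s\ne0$. Taking determinants in (E1) gives $t=s^k\theta$, so $t\ne0,1$.

The distinct numbers $s\xi_j$ are roots of $\lambda^M-s^M\psi(\lambda)$. Hence $A^M=s^M\psi(A)$ on $V_0$. Together with (E2), this proves the first equation of (7).

Now consider the covector $FA^M-s^Mf$.

- It vanishes on $V_1$ by (E4), since $FA=t\widetilde fR$.
- It vanishes on $A^j\pi_0P$ for $1\le j<k$ by (E3).
- It vanishes on $P$ by the first equation of (7), since $F(W)=f(P)=1$.

These vectors span $V$, so (7) holds. Lemma 4.1 gives $\operatorname{mr}(L)\ge q$, and Theorem B follows. ∎

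## 5. Proof of Corollary C

Let $K=S(p,q,\varepsilon)$ be a knot, so that $\gcd(p,q)=1$. It is the closure of a homogeneous braid, so Seifert's algorithm gives a fibre surface [S], of genus $(p-1)(q-1)/2$. Together with Theorem B, this shows that $K$ determines the unordered pair $\{p,q\}$.

Let $\nu\le p-2$ be the number of sign changes in $\varepsilon$. Normalize the Alexander polynomial $\Delta_K(t)$ to be a polynomial with nonzero constant term. We claim that
$$\Delta_K'(0)/\Delta_K(0)=-(1+\nu q).\tag{8}$$
Alexander polynomials of spiral knots are studied in [B+]; we verify (8) directly.

Let $B$ be the unreduced Burau matrix of one period, where $\sigma_i$ acts by $(x,y)\mapsto((1-t)x+ty,x)$. Eliminating variables successively shows that $\det(\lambda-B)$ equals, up to a factor $\pm t^j$, the final value of $D=\lambda P-U$ in the following scalar recursion. Start with $P=U=1$ and apply
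$$(P,U)\mapsto\begin{cases}(\lambda P-(1-t)U,\;tU)&\text{if }\varepsilon_i=1,\\(t\lambda P,\;U-(1-t)\lambda P)&\text{if }\varepsilon_i=-1.\end{cases}$$
One period closes to the unknot, so Burau's formula makes $\Delta_K$ proportional to $\prod_{\zeta^q=1,\,\zeta\ne1}D(\zeta,t)$.

A positive step sends $D$ to $\lambda D+t(\lambda-1)U$. A negative step sends it to $D+t(\lambda-1)\lambda P$. At $t=0$, a positive step leaves $U=0$ and a negative step leaves $P=0$. So the contribution of step $i$ to $\partial_t\log D$ at $t=0$ is:

- $\lambda^{-\varepsilon_1}$ if $i=1$;
- $\lambda^{-\varepsilon_i}-1$ if $\varepsilon_i\ne\varepsilon_{i-1}$;
- $0$ otherwise.

Summing over $\lambda=\zeta\ne1$ proves (8).

If $(p',q')\ne(p,q)$, then $(p',q')=(q,p)$, and (8) gives $\nu q=\nu'p$. Hence $p$ divides $\nu$. Since $\nu\le p-2$, we get $\nu=0$, so $K$ is a torus knot. ∎

## References

[B+] S. Blackwell, A. Das, S. Mayer, L. Moyar, F. L. Quraishi, R. Stees, *Classical invariants of spiral knots*, arXiv:2506.17889.

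[BBK] S. Baader, R. Blair, A. Kjuchukova, *Coxeter groups and meridional rank of links*, arXiv:1907.02982.

[BDJW] M. Boileau, E. Dutra, Y. Jang, R. Weidmann, *Meridional rank of knots whose exterior is a graph manifold*, arXiv:1608.01570.

[BK] A. Bondal, M. Kapranov, *Representable functors, Serre functors, and mutations*, Math. USSR-Izv. 35 (1990).

[BKP] R. Blair, A. Kjuchukova, E. Pfaff, *Adding a suitable unknot to any link equates bridge number and meridional rank*, arXiv:2411.10642.

[BS] A. Borisov, M. Sapir, *Polynomial maps over finite fields and residual finiteness of mapping tori of group endomorphisms*, Invent. Math. 160 (2005).

[BW] J. Birman, R. Williams, *Knotted periodic orbits in dynamical systems I: Lorenz's equations*, Topology 22 (1983).

[BZie] M. Boileau, H. Zieschang, *Nombre de ponts et générateurs méridiens des entrelacs de Montesinos*, Comment. Math. Helv. 60 (1985).

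[BZim] M. Boileau, B. Zimmermann, *The π-orbifold group of a link*, Math. Z. 200 (1989).

[C] C. Cornwell, *KCH representations, augmentations, and A-polynomials*, arXiv:1310.7526.

[C+] R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen, J. Simental, *Cluster structures on braid varieties*, J. Amer. Math. Soc. 38 (2025).

[CH] C. Cornwell, D. Hemminger, *Augmentation rank of satellites with braid pattern*, arXiv:1408.4110.

[FPST] S. Fomin, P. Pylyavskyy, E. Shustin, D. Thurston, *Morsifications and mutations*, J. London Math. Soc. 105 (2022).

[FW] J. Franks, R. Williams, *Braids and the Jones polynomial*, Trans. Amer. Math. Soc. 303 (1987).

[G] F. Garside, *The braid group and other groups*, Quart. J. Math. 20 (1969).

[GGLW] H. Gao, S. Gu, Z. Li, J. Wang, *Meridional ranks of iterated Whitehead doubles*, arXiv:2611.15673.

[GM] J. González-Meneses, P. Manchón, *Closures of positive braids and the Morton–Franks–Williams inequality*, arXiv:1308.1250.

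[H] K. Himeno, *The bridge index and the braid index for twist positive knots*, arXiv:2507.23252.

[K3] R. İ. Baykur, R. Kirby, D. Ruberman (eds.), *K3: A New Problem List in Low-Dimensional Topology*, AMS, 2026.

[Ki] R. Kirby (ed.), *Problems in low-dimensional topology*, in *Geometric Topology*, AMS/IP, 1997.

[KM] S. Krishna, H. Morton, *Twist positivity, L-space knots, and concordance*, arXiv:2211.17109.

[N] F. Nagasato, *Trace-free characters and abelian knot contact homology I*, arXiv:1708.00851.

[RZ] M. Rost, H. Zieschang, *Meridional generators and plat presentations of torus links*, J. London Math. Soc. 35 (1987).

[S] J. Stallings, *Constructions of fibred knots and links*, Proc. Sympos. Pure Math. 32, Part 2 (1978).

[W] G. E. Wall, *On the conjugacy classes in the unitary, symplectic and orthogonal groups*, J. Austral. Math. Soc. 3 (1963).
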